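\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof:} }{
\mbox{}\hspace{\fill}\rule{1ex}{1ex}\vspace{1.5ex}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\overset{w}{\longrightarrow}}

\begin{document}

\title{Slope Measures for Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent \textbf{Abstract} The convergence theorem for slope functions of
J\o rgensen, Goegebeur and Mart\'{\i}nez gives a sufficient condition for
the convergence of smooth univariate hazard location families. We obtain a
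necessary and sufficient condition, valid in every dimension for all
distributions with log-concave survival function. On the line, where
decreasing hazards are covered as well, the condition says that the law of
$h(Y)$ converges, $h$ being the hazard function of $Y$. We determine the
exact modulus of continuity, in Kolmogorov distance, of the map from this law
to the family. We also characterize multivariate domains of attraction by
regular variation of the slope. The key step is to regard the inverse slope
as a measure, the Hessian of the conjugate of the integrated hazard.
\end{quotation}

\section{Introduction}

Morris (1982) observed that limit theorems for natural exponential families
can be read off from their variance functions, and Mora (1990) turned the
observation into a theorem. J\o rgensen, Goegebeur and Mart\'{\i}nez (2007),
referred to below as JGM, carried the method over to extremes. To a smooth and
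strictly monotone hazard function $h$ they attached the slope function
$v=h'\circ h^{-1}$, which determines the distribution up to translation. Their
general convergence theorem (JGM, Theorem 7.1) states that locally uniform
convergence of slope functions to a non-vanishing limit, together with a
tightness condition, implies convergence of the location families. Three
questions arise. Which convergence of the slopes is \emph{equivalent} to
convergence of the families? How close are two families whose slopes are
close? And what happens for random vectors?

The method has since been adapted to other operations, see J\o rgensen and
Kokonendji (2016) and the work cited there, again with locally uniform
convergence as a sufficient condition. J\o rgensen (2013) constructed
multivariate extreme dispersion models, but we know of no convergence theorem
for their slopes. For normalized minima of a fixed distribution there is of
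course the classical theory (de Haan and Ferreira, 2006), whose relation to
hazard rates is reviewed by Li (2025). In another direction, Cordero-Erausquin
and Klartag (2015) proved that an essentially continuous convex function $H$
is determined up to translation by its moment measure, the image of
$e^{-H(y)}dy$ under $\nabla H$, and Bonnet and Rubinstein (2026) studied the
stability of that correspondence. Our univariate invariant is a relative of
the moment measure. Their results require $e^{-H}$ to be integrable, however,
which a survival function never is.

We answer the three questions as follows. Theorem \ref{main} gives a necessary
and sufficient condition for convergence in every dimension, for all
distributions with convex integrated hazard. Neither the sequence nor the
limit need have a density. On the line, for increasing as well as decreasing
hazards, the condition becomes weak convergence of the law of $h(Y)$ (Theorem
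\ref{line}). Theorem \ref{stable} makes this quantitative. If the laws of
$h(Y)$ for two families with increasing hazard are at Kolmogorov distance
$\kappa$, then the Kolmogorov distance $\rho$ between the families satisfies
\[
\rho^{2}\leq(1-\rho)\kappa ,
\]
and equality occurs for every $\kappa\leq1/2$. For decreasing hazards the sharp
bound is $\rho\leq\kappa$. The quantitative results are univariate only.

Section \ref{secBasic} defines the slope measure, and Section \ref{secLine} the
hazard law of a univariate family. The convergence theorems are given in
Section \ref{secConv}, where we also explain how they contain the theorem of
JGM. Section \ref{secStab} is devoted to stability. In Section \ref{secExt} we
characterize multivariate domains of attraction and give examples. Theorem
\ref{main} is proved in an Appendix.

\section{Basic framework\label{secBasic}}

We write $\R_{+}=(0,\infty)$. Products, powers, minima and inequalities of
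vectors are taken coordinatewise, $\mu\cdot y$ is the inner product,
$|\mu|=\sum|\mu_{i}|$, $\one=(1,\ldots,1)$, and $e_{i}$ is the $i$th unit
vector. Unreferenced facts about convex functions may be found in Rockafellar
(1970).

\subsection{Integrated hazard and its conjugate}

A random vector $Y$ in $\R^{d}$ has survival function $G(y)=P(Y\geq y)$ and
integrated hazard $H=-\log G$. The function $H$ is non-decreasing and lower
semicontinuous, with $\inf H=0$. We call $Y$ \emph{IFR} if $H$ is convex. This
class contains the univariate IFR families of JGM, censored or not, and all
log-concave distributions (Pr\'{e}kopa, 1973). For an IFR vector let
\[
L(\mu)=\sup_{y}\{\mu\cdot y-H(y)\},\qquad
\Omega=\mathrm{int}\{\mu:L(\mu)<\infty\}.
\]
Then $H$ is in turn the conjugate of $L$. Translating $Y$ by $\theta$ adds
$\theta\cdot\mu$ to $L$.

\begin{lemma}
\label{origin}We have $L(0)=0$ and $\Omega\subseteq\R_{+}^{d}$. All points of
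$\R_{+}^{d}$ close enough to $0$ belong to $\Omega$, and $L(\mu)\to0$ as
$\mu\to0$ in $\R_{+}^{d}$.
\end{lemma}

\begin{proof}
Clearly $L(0)=-\inf H=0$. If $\mu_{i}<0$, then $y_{i}\to-\infty$ gives
$L(\mu)=\infty$. Minimizing $H$ over all coordinates but the $i$th gives the
integrated hazard of $Y_{i}$, whose conjugate is therefore $t\mapsto L(te_{i})$.
This marginal integrated hazard is convex and tends to $\infty$, so it has an
affine minorant of some slope $t_{i}>0$, and $L(t_{i}e_{i})<\infty$. By
convexity $L(\mu)\leq C|\mu|$ on the simplex spanned by $0$ and the
$t_{i}e_{i}$. Lower semicontinuity at $0$ completes the proof.
\end{proof}

\subsection{Slope measure}

Suppose for a moment that $H$ has a continuous positive definite Hessian on an
open set $\mathcal{C}$, and let $h=\nabla H$. The slope function on
$\Psi=h(\mathcal{C})$ is the matrix $v(\mu)=\nabla^{2}H(h^{-1}(\mu))$. Since
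$\nabla L=h^{-1}$ on $\Psi$, we have $\nabla^{2}L=v^{-1}$, just as for the
variance function of an exponential family. The left-hand side makes sense
without any smoothness.

\begin{definition}
The \emph{slope measure} of an IFR vector is the distributional Hessian
$S=\nabla^{2}L$, a Radon measure on $\Omega$ whose values are positive
semidefinite matrices. The \emph{level function} is
\[
K(\mu)=\max\{H(y):y\in\partial L(\mu)\}\quad\text{for }\mu\in\Omega,
\]
where $\partial L$ is the subdifferential, and $K=\infty$ on
$\R_{+}^{d}\setminus\Omega$.
\end{definition}

Thus $K(\mu)$ is the integrated hazard at the place where the hazard equals
$\mu$. Both $S$ and $K$ are unchanged by translations of $Y$. Let
$\varphi(t)=L(t\mu)$, with right derivative $\varphi'$. As
$H(y)=\mu\cdot y-L(\mu)$ for $y\in\partial L(\mu)$, we have
$K(t\mu)=t\varphi'(t)-\varphi(t)$ whenever $t\mu\in\Omega$. Convexity of
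$\varphi$ now gives
\begin{equation}
K(\mu)\leq\frac{L(s\mu)-sL(\mu)}{s-1}\leq K(s\mu)\quad
\text{for }\mu\in\Omega,\ s>1.  \label{sandwich}
\end{equation}
By Lemma \ref{origin}, $K(t\mu)\to0$ as $t\downarrow0$, so
$K(\mu)=\int_{(0,1]}t\,d\varphi'(t)$. If $\Psi=\Omega$ this reads
$K(\mu)=\int_{0}^{1}t\,\mu^{\top}v(t\mu)^{-1}\mu\,dt$. For the univariate IFR
families of JGM, $S$ vanishes outside $\Psi$, and for $\mu\in\Omega$
\begin{equation}
K(\mu)=\int_{\Psi\cap(0,\mu)}\frac{t}{v(t)}\,dt,  \label{Kv}
\end{equation}
which is the integral in their tightness condition.

\begin{proposition}
\label{unique}The slope measure, with its domain $\Omega$, determines the
distribution of an IFR vector up to translation.
\end{proposition}

\begin{proof}
Two conjugates with the same Hessian on $\Omega$ differ there by an affine
function, which is linear by Lemma \ref{origin}. After a translation they agree
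on $\Omega$. A lower semicontinuous convex function is determined by its values
on the interior of its domain, when this is non-empty, and $L$ determines $H$.
\end{proof}

If $L$ is differentiable at $\mu\in\Omega$, we denote the distribution of
$Y-\nabla L(\mu)$ by $\mathrm{HL}(\mu)$. For $d=1$ and $\mu\in\Psi$ this is the
member with rate $\mu$ of the hazard location family of JGM.

\section{Hazard location families on the line\label{secLine}}

\subsection{Motivation}

For a smooth IFR variable, $h(Y)$ exceeds $\mu$ with probability
$G(h^{-1}(\mu))=e^{-K(\mu)}$. By (\ref{Kv}), the function $\mu/v(\mu)$ is
therefore itself a hazard function, namely that of $h(Y)$. This suggests
encoding the slope as a probability distribution, which has the further
advantage of treating decreasing hazards on the same footing.

\subsection{Definition}

Write $Y=q(E)$, where $E$ is a unit exponential variable and $q$ is
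non-decreasing on $\R_{+}$. Then $Y$ is IFR exactly when $q$ is finite and
concave (Barlow and Proschan, 1975). We call $Y$ \emph{DFR} if
$q:\R_{+}\to(-\infty,\infty]$ is convex and not identically $\infty$. This means
that the support has a finite left endpoint, beyond which $H$ is concave; atoms
at that endpoint and at $\infty$ are allowed. A right censored DFR variable of
JGM is brought into this class by moving its atom to $\infty$, which changes
neither $v$ nor the values of $G$ on the support.

Let $r$ be the right derivative of $q$, with $r=\infty$ where $q=\infty$. Up to
a change of argument, $1/r$ is the hazard quantile function of Nair and
Sankaran (2009).

\begin{definition}
The \emph{hazard law} of an IFR or DFR variable is the distribution $\Pi$ on
$[0,\infty]$ of $Z=1/r(E)$.
\end{definition}

Thus $Z=h(Y)$, where the hazard is $\infty$ at a finite atom and $0$ at
$Y=\infty$. In the IFR case with $\mu\in\Omega$, the events $Z>\mu$ and
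$Y\geq\max\partial L(\mu)$ differ by a null set, and for $\mu\notin\Omega$ the
hazard never exceeds $\mu$. Hence, for all $\mu>0$,
\begin{equation}
\Pi(\mu,\infty]=e^{-K(\mu)}\ \text{ (IFR)},\qquad
\Pi[0,\mu)=e^{-K(\mu)}\ \text{ (DFR)},  \label{PiK}
\end{equation}
where the second formula is our definition of $K$ in the DFR case. For the DFR
families of JGM it gives $K(\mu)=\int_{\Psi\cap(\mu,\infty)}t/|v(t)|\,dt$. We
call a distribution $\Pi$ on $[0,\infty]$ \emph{admissible} if $\Pi\{0\}=0$
(IFR case) or $\Pi\{0\}<1$ (DFR case).

\begin{proposition}
\label{bijection}In each of the two cases, the hazard law defines a bijection
from the location families onto the admissible distributions.
\end{proposition}

\begin{proof}
Every distribution on $[0,\infty]$ is the law of $1/r(E)$ for a non-increasing
$r$, and also for a non-decreasing $r$, each unique almost everywhere.
Admissibility says that $r$ is finite everywhere (IFR) or near $0$ (DFR).
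Integrating $r$ gives $q$ up to an additive constant.
\end{proof}

\section{Convergence of hazard location families\label{secConv}}

\subsection{General convergence theorem}

The following is our main result. Objects belonging to $Y_{n}$ carry the
subscript $n$. Vague convergence on an open set means convergence of the
integrals of all continuous functions with compact support in that set.

\begin{theorem}
\label{main}Let $Y_{n}$ be IFR vectors in $\R^{d}$. There exist
$\theta_{n}\in\R^{d}$ such that $Y_{n}-\theta_{n}$ converges weakly in $\R^{d}$
if and only if there is a non-empty open convex set
$\Omega\subseteq\R_{+}^{d}$ with the following three properties.
\begin{enumerate}
\item[(S)] Every compact subset of $\Omega$ lies in $\Omega_{n}$ for large $n$,
and $S_{n}$ converges vaguely on $\Omega$ to a Radon measure $S$.
\item[(L)] $\inf_{\mu\in\Omega}\limsup_{n\to\infty}K_{n}(\mu)=0$.
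\item[(R)] $K_{n}(\mu)\to\infty$ for every
$\mu\in\R_{+}^{d}\setminus\overline{\Omega}$.
\end{enumerate}
The limit is then IFR, and has slope measure $S$ with domain $\Omega$. If its
conjugate $L$ is differentiable at $\mu\in\Omega$, then
$Y_{n}-y_{n}\wto\mathrm{HL}(\mu)$ for any choice of
$y_{n}\in\partial L_{n}(\mu)$.
\end{theorem}

Condition (S) replaces locally uniform convergence of $v_{n}$ by weak
convergence of $v_{n}^{-1}$, and allows singular limits. It is not assumed that
$S$ is the slope measure of a distribution; this is part of the conclusion.
Condition (L) corresponds to the left tightness of JGM. Condition (R) is void if
$\Omega=\R_{+}^{d}$. Neither (L) nor (R) can be omitted, see Section
\ref{secEx}.

\subsection{Univariate convergence theorem}

On the line the three conditions merge into one. Weak convergence of DFR
variables is understood on $(-\infty,\infty]$.

\begin{theorem}
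\label{line}Let the variables $Y_{n}$ be all IFR (all DFR). Suitable translates
of $Y_{n}$ converge weakly to a finite limit (to a limit not identically
$\infty$) if and only if $\Pi_{n}$ converges weakly on $[0,\infty]$ to an
admissible $\Pi$. The limit is then IFR (DFR) with hazard law $\Pi$. If it has
no atoms, the convergence holds in total variation.
\end{theorem}

\begin{proof}
Since $q_{n}$ and $r_{n}$ are monotone, weak convergence of $Y_{n}$ means almost
everywhere convergence of $q_{n}$, and weak convergence of $\Pi_{n}$ means almost
everywhere convergence of $r_{n}$.

Let $r_{n}\to r$ almost everywhere, where $r$ is finite on $(0,u^{*})$ and
infinite beyond. By admissibility $u^{*}>0$, and $u^{*}=\infty$ in the IFR case.
Fix $u_{0}<u^{*}$. Then $q_{n}(u)-q_{n}(u_{0})\to\int_{u_{0}}^{u}r$, by bounded
convergence if $u<u^{*}$ and by Fatou's lemma if $u>u^{*}$. Hence
$Y_{n}-q_{n}(u_{0})$ converges to a variable with hazard law $\Pi$.

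Conversely, let $q_{n}\to q$ almost everywhere, with $q$ finite on $(0,u^{*})$ and
infinite beyond. On $(0,u^{*})$ the limit is concave (convex), and the
derivatives converge almost everywhere. For $u_{0}<u^{*}<u$, which occurs only in
the DFR case, $r_{n}(u)\geq\{q_{n}(u)-q_{n}(u_{0})\}/(u-u_{0})\to\infty$. Thus
$r_{n}\to r$ almost everywhere.

If the limit has no atoms, it has density $hG$ on the interval where $0<G<1$. On
every compact subinterval the $H_{n}$ are eventually finite and convex (concave)
and converge to $H$. Hence $h_{n}G_{n}\to hG$ almost everywhere on that interval,
and Scheff\'{e}'s lemma applies.
\end{proof}

\begin{remark}
\label{remJGM}Theorem \ref{line} contains the theorem of JGM. Take the IFR case,
the DFR case being its mirror image, and let $v$ be their limit, with domain
$\Psi=(\underline{\eta},\overline{\eta})$. By (\ref{Kv}), their hypotheses give
$K_{n}\to K$ on $(0,\overline{\eta})$. So every limit point of $\Pi_{n}$ is
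admissible and agrees with $\Pi$ on $[0,\overline{\eta})$. This yields their
conclusion that the centred survival functions converge on the support of the
limit. If $\overline{\eta}=\infty$ or $K(\overline{\eta}-)=\infty$, then also
$\Pi_{n}\wto\Pi$. In the remaining case, weak convergence on the whole line does
not follow from their hypotheses, as we shall see in Section \ref{secEx}.
\end{remark}

\section{Stability\label{secStab}}

\subsection{Stability theorem}

We measure the distance between two univariate location families by
\[
\rho=\inf_{\theta}\sup_{y}|G_{1}(y)-G_{2}(y+\theta)|.
\]
Throughout this section $(i,j)$ runs over $(1,2)$ and $(2,1)$. We call the hazard
laws \emph{$(\varepsilon,\eta)$-close} if
\[
\Pi_{i}[0,\mu]\leq\Pi_{j}[0,e^{\eta}\mu]+\varepsilon\quad
\text{for }0\leq\mu<\infty .
\]
Let $\kappa$ be the least $\varepsilon$ for which they are $(\varepsilon,0)$-close,
and $\Lambda$ the infimum of the $\lambda$ for which they are
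$(\lambda,\lambda)$-close. Thus $\Lambda$ is the L\'{e}vy distance between the
laws of $\log Z_{1}$ and $\log Z_{2}$, and by (\ref{PiK})
\[
\kappa=\sup_{\mu>0}\big|e^{-K_{1}(\mu)}-e^{-K_{2}(\mu)}\big|.
\]
Both are computed directly from the slope functions.

\begin{theorem}
\label{stable}For any two IFR variables,
\begin{equation}
\rho^{2}\leq(1-\rho)\kappa\qquad\text{and}\qquad
\Lambda^{2}/25\leq\rho\leq2\sqrt{\Lambda}.  \label{IFRbound}
\end{equation}
For any two DFR variables,
\begin{equation}
\rho\leq\kappa\qquad\text{and}\qquad\Lambda^{2}/25\leq\rho\leq2\Lambda.
\label{DFRbound}
\end{equation}
The bounds in terms of $\kappa$ are attained for every $\kappa\in(0,1/2]$, and
none of the four exponents of $\Lambda$ can be improved.
\end{theorem}

\begin{proof}
Put $Q_{i}(w)=q_{i}(-\log w)$ and $R_{i}(w)=r_{i}(-\log w)$ for $0<w<1$, so that
$Q_{i}(w)=Q_{i}(w')+\int_{w}^{w'}R_{i}(s)\,ds/s$ for $w<w'$. The function $R_{i}$
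is non-decreasing (IFR) or non-increasing (DFR). We pass from distribution
functions to quantile functions, all inequalities being understood almost
everywhere. The bound $\sup|G_{1}-G_{2}|\leq\delta$ is equivalent to
\begin{equation}
Q_{i}(w+\delta)\leq Q_{j}(w)\quad\text{for }w<1-\delta,  \label{Qclose}
\end{equation}
and $(\varepsilon,\eta)$-closeness is equivalent to having, for $w<1-\varepsilon$,
\begin{equation}
R_{j}(w)\leq e^{\eta}R_{i}(w+\varepsilon)\ \text{ (IFR)},\qquad
R_{j}(w+\varepsilon)\leq e^{\eta}R_{i}(w)\ \text{ (DFR)}.  \label{Rclose}
\end{equation}

\emph{Upper bounds, IFR case.} Assume (\ref{Rclose}), let $0<\delta<1$, and put
\[
u_{0}=\log(1/\delta),\qquad\tau=\log(1+\varepsilon/\delta),\qquad
\sigma=\tau+(e^{\eta}-1)u_{0}.
\]
Translate so that $q_{1}(u_{0})=q_{2}(u_{0})=0$. For $y>0$ both survival functions
are then at most $\delta$. Since $w+\varepsilon\leq e^{\tau}w$ for $w\geq\delta$,
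we have $r_{j}(u)\leq e^{\eta}r_{i}(u-\tau)$ for $\tau<u<u_{0}$. So for
$\sigma<u<u_{0}$
\[
-q_{j}(u)=\int_{u}^{u_{0}}r_{j}\leq e^{\eta}\int_{u-\tau}^{u_{0}-\tau}r_{i}
\leq\int_{u-\sigma}^{u_{0}-\tau}r_{i}\leq-q_{i}(u-\sigma).
\]
The middle inequality holds because $r_{i}$ is non-increasing and the added
interval has length $(e^{\eta}-1)u_{0}$. Let $y\leq0$. As $q_{j}\geq0$ on
$[u_{0},\infty)$, the event $\{E>\sigma,\ q_{i}(E-\sigma)\geq y\}$ implies
$q_{j}(E)\geq y$. By the lack of memory of $E$ we obtain
$e^{-\sigma}G_{i}(y)\leq G_{j}(y)$. Altogether
\begin{equation}
\rho\leq\max\{\delta,\,1-e^{-\sigma}\}.  \label{key}
\end{equation}
First take $\eta=0$ and $\varepsilon=\kappa$, which we may assume positive by
Proposition \ref{bijection}. Choose $\delta$ with $\delta^{2}=(1-\delta)\kappa$.
Then $1-e^{-\sigma}=\kappa/(\delta+\kappa)=\delta$, so $\rho\leq\delta$, which is
the first bound of (\ref{IFRbound}). Next take $\varepsilon=\eta=\lambda$ with
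$\Lambda<\lambda<1$, and $\delta=\sqrt{\lambda}$. Then
$\sigma\leq\sqrt{\lambda}+2\lambda\log(1/\sqrt{\lambda})\leq2\sqrt{\lambda}$. Hence
$\rho\leq2\sqrt{\Lambda}$, the case $\Lambda=1$ being trivial.

\emph{Upper bounds, DFR case.} Assume (\ref{Rclose}), and translate so that
$q_{1}(0+)=q_{2}(0+)=0$. For $w>\varepsilon$,
\[
Q_{j}(w)=\int_{w}^{1}R_{j}(s)\,\frac{ds}{s}\leq
e^{\eta}\int_{w-\varepsilon}^{1-\varepsilon}R_{i}(s)\,\frac{ds}{s+\varepsilon}
\leq e^{\eta}Q_{i}(w-\varepsilon).
\]
Convexity of $q_{i}$ gives $e^{\eta}Q_{i}(x)\leq Q_{i}(x^{e^{\eta}})$. Moreover
$x^{e^{\eta}}\geq x-\eta/e$, because the derivative of $z=x^{e^{\eta}}$ with respect
to $\eta$ is $z\log z\geq-1/e$. Thus (\ref{Qclose}) holds with
$\delta=\varepsilon+\eta/e$, and both upper bounds in (\ref{DFRbound}) follow.

\emph{Lower bounds.} As $\Lambda\leq1$, we may assume $\rho<1$. Let
$\rho<\delta<1$, and translate so that (\ref{Qclose}) holds. Put $t=2\sqrt{\delta}$
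and $\varepsilon=2t+\delta$. For $0<x<1-\varepsilon$ let $w=x+t$, and consider
\[
I=[w,w+t]\quad\text{and}\quad
J=[w-\delta,w+t+\delta]\subseteq[x,x+\varepsilon].
\]
By (\ref{Qclose}), $Q_{j}(w)\leq Q_{i}(w-\delta)$ and
$Q_{j}(w+t)\geq Q_{i}(w+t+\delta)$, whence
\[
\int_{I}R_{j}(s)\,\frac{ds}{s}\leq\int_{J}R_{i}(s)\,\frac{ds}{s}.
\]
(If $Q_{i}(w-\delta)=\infty$, the right-hand side is infinite.) Since
$w\geq t\geq2\delta$, the measure $ds/s$ gives mass at least $t/(2w)$ to $I$ and at
most $4\delta/w$ to $J\setminus I$. Therefore
\[
\inf_{I}R_{j}\leq(1+8\delta/t)\sup_{J}R_{i}\leq e^{4\sqrt{\delta}}\sup_{J}R_{i}.
\]
By monotonicity, (\ref{Rclose}) holds at $x$ with $\eta=4\sqrt{\delta}$, in both
cases. As $\varepsilon\leq5\sqrt{\delta}$, we conclude that
$\Lambda\leq5\sqrt{\rho}$. Sharpness is shown next.
\end{proof}

\subsection{Sharpness}

Let $0<\delta\leq1/2$ and $\varepsilon=\delta^{2}/(1-\delta)$, so that
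$\varepsilon$ ranges over $(0,1/2]$. Let $Y_{1}$ and $Y_{2}$ be the unit exponential
right censored at the survival levels $\delta$ and $\delta+\varepsilon$. Their hazard
laws live on $\{1,\infty\}$, and $\kappa=\Lambda=\varepsilon$. If a translation does
not align the two censoring points, then at the larger of them one survival function
is $0$ and the other is at least $\delta$. If it aligns them, then at the left
endpoint of $Y_{2}$ the survival functions are $1$ and
$\delta/(\delta+\varepsilon)=1-\delta$. Hence $\rho=\delta$. This gives equality in
the first bound of (\ref{IFRbound}), and $\rho\sim\sqrt{\Lambda}$ as
$\delta\downarrow0$.

In the DFR case let $Y_{1}=E$, and let $Y_{2}$ equal $E$ if
$E\leq\log(1/\varepsilon)$ and $\infty$ otherwise. Then
$\rho=\kappa=\Lambda=\varepsilon$.

For the lower bounds let $Y_{1}=E$, and let $r_{2}$ equal $1+t$ (IFR) or $1-t$ (DFR)
on $(0,t)$, and $1$ elsewhere. Then $\Lambda\sim t$ as $t\downarrow0$. On the other
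hand $|q_{1}-q_{2}|\leq t^{2}$ after a translation, and the density of $Y_{1}$ is at
most $1$, so $\rho\leq t^{2}$.

\begin{remark}
Smoothness does not improve the first bound of (\ref{IFRbound}). For $\delta<1/2$,
replace the exponential by the distribution with hazard $1+\xi y$ for $y>0$, censored
at the same two levels. These families belong to the class of JGM, and still
$\kappa=\varepsilon$. As $\xi\downarrow0$, the bound $\rho\leq2\sqrt{\Lambda}$ and the
triangle inequality show that their distance tends to $\delta$.
\end{remark}

\section{Convergence of extremes\label{secExt}}

\subsection{Extreme convergence theorem}

Let $\hat{Y}_{n}$ be $n$ times the coordinatewise minimum of $n$ independent copies
of an IFR vector $Y$. For $c_{n}\in\R_{+}^{d}$ the vector $c_{n}\hat{Y}_{n}$ has
integrated hazard $nH(y/(nc_{n}))$, and hence
\begin{equation}
L_{n}(\mu)=nL(c_{n}\mu),\qquad K_{n}(\mu)=nK(c_{n}\mu).  \label{scaled}
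\end{equation}
In the smooth case its slope function is
\[
v_{n}(\mu)=n^{-1}\mathrm{diag}(c_{n})^{-1}\,v(c_{n}\mu)\,\mathrm{diag}(c_{n})^{-1}.
\]

We use the following classical facts (de Haan and Ferreira, 2006, Chs.~1 and 6). If
$c_{n}\hat{Y}_{n}-\theta_{n}$ has a weak limit with non-degenerate margins, then the
limit is min-stable. Its $i$th margin has, up to location and scale, integrated hazard
$(1-\gamma_{i}y)^{-1/\gamma_{i}}$ for some shape parameter $\gamma_{i}$, read as $e^{y}$
if $\gamma_{i}=0$. Furthermore, for all $t>0$,
\begin{equation}
c_{\lfloor tn\rfloor,i}/c_{n,i}\to t^{-(1+\gamma_{i})},\qquad i=1,\ldots,d.
\label{cRV}
\end{equation}
So (\ref{cRV}) is no restriction in the next theorem, which describes all IFR vectors
attracted to a min-stable law with shape parameters greater than $-1$, whatever its
dependence structure. No tightness condition is needed.

\begin{theorem}
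\label{extreme}Let $Y$ be IFR, and let $c_{n}$ satisfy (\ref{cRV}) with all
$\gamma_{i}>-1$. Suitable translates of $c_{n}\hat{Y}_{n}$ have a weak limit with
non-degenerate margins if and only if the measures
$S_{n}=\nabla^{2}\{nL(c_{n}\,\cdot)\}$ converge vaguely on $\R_{+}^{d}$ to a Radon
measure $S_{*}$ none of whose diagonal entries is the zero measure. The limit is then
min-stable, with shape parameters $\gamma_{i}$ and slope measure $S_{*}$.
\end{theorem}

\begin{proof}
Suppose that a limit $X$ with non-degenerate margins exists. By Theorem \ref{main} it
is IFR; let $L_{*}$ be its conjugate. Since $\gamma_{i}>-1$, the marginal integrated
hazards grow faster than linearly. So $L_{*}$ is finite on the positive half-axes,
hence on $\R_{+}^{d}$, and Theorem \ref{main} gives
$S_{n}\to S_{*}=\nabla^{2}L_{*}$ on $\R_{+}^{d}$. If the $i$th diagonal entry
vanished, $L_{*}$ would be affine in $\mu_{i}$ on $\R_{+}^{d}$. Then
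$L_{*}(te_{i})=\lim_{s\downarrow0}L_{*}(te_{i}+s\one)$ would be affine in $t>0$, and
$X_{i}$ would be degenerate by Proposition \ref{unique}.

Conversely, suppose that $S_{n}\to S_{*}$. As $c_{n}\to0$, Lemma \ref{origin} shows
that (S) holds with $\Omega=\R_{+}^{d}$, and (R) is void. To verify (L) we use a
dyadic summation of the kind familiar from regular variation. Put
$\Delta(\mu)=L(2\mu)-2L(\mu)$ and $x_{n}=n\Delta(c_{n})$. By Lemma \ref{hessian} in the
Appendix, $L_{n}$ converges locally uniformly after subtraction of affine functions.
Since $A(2\mu)-2A(\mu)$ is constant for affine $A$, it follows that
\[
n\Delta(c_{n}\mu)-x_{n}\to g(\mu)
\]
locally uniformly on $\R_{+}^{d}$, for some continuous $g$. Let
$\beta_{i}=2^{-(1+\gamma_{i})}$. By (\ref{cRV}), $c_{2^{k}n}/c_{n}\to\beta^{k}$, and so
for each $k\geq1$
\begin{equation}
2^{-k}x_{2^{k}n}-x_{n}=n\Delta(c_{2^{k}n})-x_{n}\to g(\beta^{k})
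\quad\text{as }n\to\infty .  \label{dyadic}
\end{equation}
For fixed $n$, Lemma \ref{origin} gives $2^{-k}x_{2^{k}n}=n\Delta(c_{2^{k}n})\to0$ as
$k\to\infty$. Telescoping, and using (\ref{dyadic}) with $k=1$, we find
\[
x_{n}=\sum_{k=0}^{\infty}2^{-k}\big(x_{2^{k}n}-\tfrac12x_{2^{k+1}n}\big)
\to x=-2g(\beta).
\]
Now (\ref{dyadic}) reads $x+g(\beta^{k})=2^{-k}x$. By (\ref{sandwich}),
\[
\limsup_{n\to\infty}K_{n}(\beta^{k})\leq\lim_{n\to\infty}n\Delta(c_{n}\beta^{k})
=2^{-k}x,
\]
which proves (L). Theorem \ref{main} yields a limit $X$ with slope measure $S_{*}$. If
$X_{i}$ were equal to a constant $a$, then $L_{*}(\mu)-a\mu_{i}$ would not depend on
$\mu_{i}$, and the $i$th diagonal entry of $S_{*}$ would vanish. So the margins are
non-degenerate, and the classical facts identify the limit.
\end{proof}

On the line we can also treat the DFR case. Following JGM, put
$p=(1+2\gamma)/(1+\gamma)$ for $\gamma\neq-1$. The extreme value distribution with shape
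$\gamma$ has slope function $\mu^{p}/(2-p)$, that is, $K(\mu)=\mu^{2-p}$.

\begin{corollary}
\label{tauber}Let $Y$ be IFR and $p<2$ (DFR and $p>2$). Then $Y$ is attracted to the
extreme value distribution with shape $\gamma$ if and only if $K$ is regularly varying
with index $2-p$ at $0$ (at $\infty$). The convergence then holds in total variation.
\end{corollary}

\begin{proof}
The formula for $K_{n}$ in (\ref{scaled}) is valid in both cases. By Theorem \ref{line},
attraction means that $nK(c_{n}\mu)\to\mu^{2-p}$ for some $c_{n}>0$. By (\ref{PiK}) this
says that the minimum (maximum) of $n$ copies of $Z$, divided by $c_{n}$, has a Weibull
(Fr\'{e}chet) limit. The criterion of Gnedenko (1943), applied to $Z$, gives the result.
\end{proof}

\begin{remark}
Corollary \ref{tauber} replaces the condition $v(\mu)\sim\mu^{p}/(2-p)$ of JGM (Theorem
7.2) by a necessary and sufficient one, and is the Tauberian version that they left
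aside. In substance it is a translation of the monotone density results of de Haan
(1970), and convergence of densities in this setting goes back to de Haan and Resnick
(1982) and Sweeting (1985). We include it because it reduces all three extreme value
types to one condition on $Z$.
\end{remark}

\subsection{Examples\label{secEx}}

\emph{Oscillating slope.} Let $v(\mu)=\mu/\{1+\frac12\sin(1/\mu)\}$ on $\R_{+}$. Then
$K(\mu)=\mu+O(\mu^{2})$ near $0$, so the minima converge in total variation to the Gumbel
distribution. The rescaled slope functions $\mu/\{1+\frac12\sin(n/\mu)\}$ converge
uniformly on no interval, so the theorem of JGM does not apply.

\emph{The boundary conditions.} For $v_{n}(\mu)=\mu^{2}$ on $(1/n,\infty)$, conditions (S)
and (R) hold with $\Omega=\R_{+}$. But $K_{n}(\mu)=\log(n\mu)\to\infty$, and no translates
converge. Next let $v_{n}(\mu)=1-\mu^{n}$ on $(0,1)$. The hypotheses of JGM hold with
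limit $v=1$ on $(0,1)$, the slope function of the Rayleigh distribution censored at $1$.
However, $K_{n}(\mu)\to\mu^{2}/2$ for $\mu<1$, while $K_{n}(\mu)=\infty$ for $\mu\geq1$.
The weak limit therefore has hazard $\min(y,1)$ for $y>0$, and is not censored. If we
alternate these $v_{n}$ with $v$ itself, then (S) and (L) hold with $\Omega=(0,1)$, as do
the hypotheses of JGM, but there is no weak limit.

\emph{Logistic dependence.} For $d\geq2$ and $0<s\leq1$ let
$H_{s}(y)=(\sum e^{y_{i}/s})^{s}$. Differentiation gives, for $\mu\in\R_{+}^{d}$,
\[
v_{s}(\mu)=\frac{1}{s}\,\mathrm{diag}(\mu)-\frac{1-s}{s}\,\frac{\mu\mu^{\top}}{|\mu|},
\qquad
v_{s}(\mu)^{-1}=s\,\mathrm{diag}(\mu)^{-1}+(1-s)\frac{\one\one^{\top}}{|\mu|},
\]
and $K(\mu)=|\mu|$ for every $s$. So the level function alone does not determine a
multivariate family. As $s\downarrow0$ the slope functions diverge, but Theorem
\ref{main} applies. The limiting slope measure has rank one, and belongs to a vector of
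identical Gumbel coordinates. Finally, the frailty mixture $G=1/(1+H_{s})$ is IFR, with
slope function $v_{s}(\mu)-\mu\mu^{\top}$ for $|\mu|<1$. With $c_{n}=\one/n$ we get
$v_{n}(\mu)=v_{s}(\mu)-\mu\mu^{\top}/n$, and Theorem \ref{extreme} shows that the mixture
is attracted to $e^{-H_{s}}$.

\appendix
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}
\section*{Appendix: Proof of general convergence theorem}

Like Mora (1990) and JGM, we integrate the inverse slope twice and then control the
constants of integration. The boundary is handled by two results from convex analysis.
Let $f_{n}$ and $f$ be proper, lower semicontinuous and convex on $\R^{d}$. First, if the
domain of $f$ has non-empty interior, then the following are equivalent: $f_{n}$
epi-converges to $f$; $f_{n}\to f$ pointwise on a dense set; $f_{n}\to f$ uniformly on
each compact set containing no boundary point of the domain of $f$ (Rockafellar and Wets,
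1998, Theorem 7.17). Second, $f_{n}$ epi-converges to $f$ if and only if the conjugates
epi-converge (Wijsman, 1966; Rockafellar and Wets, 1998, Theorem 11.34).

\begin{lemma}
\label{conjugate}If IFR vectors $Y_{n}$ converge weakly to $Y$ in $\R^{d}$, then $Y$ is
IFR, $L_{n}\to L$ locally uniformly on $\Omega$, and $L_{n}(\mu)\to\infty$ for
$\mu\notin\overline{\Omega}$.
\end{lemma}

\begin{proof}
For $t>0$ the portmanteau theorem gives
\[
\limsup G_{n}(y)\leq G(y)\leq\liminf G_{n}(y-t\one).
\]
If $y=\lambda y'+(1-\lambda)y''$ with $0<\lambda<1$, log-concavity of $G_{n}$ therefore
implies $G(y-t\one)\geq G(y')^{\lambda}G(y'')^{1-\lambda}$. Letting $t\downarrow0$ shows
that $H$ is convex. Now $H_{n}\to H$ on a dense set, and the domains of both $H$ and $L$
have non-empty interior. So $H_{n}$ epi-converges to $H$, hence $L_{n}$ to $L$, and the
assertions follow.
\end{proof}

\begin{lemma}
\label{hessian}If (S) holds on a non-empty open convex set $\Omega$, there are affine
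functions $A_{n}$ such that $L_{n}-A_{n}$ converges locally uniformly on $\Omega$ to a
finite convex function $F$ with $\nabla^{2}F=S$.
\end{lemma}

\begin{proof}
Fix a closed ball $B\subset\Omega$, and choose $A_{n}$ so that $F_{n}=L_{n}-A_{n}$ and
$\nabla F_{n}$ have mean zero over $B$. Let $V\supset B$ be open, bounded and convex, with
$\overline{V}\subset\Omega$. A positive semidefinite measure is dominated by its trace, so
the total variation of $S_{n}$ on $V$ is bounded for large $n$. For a function $u$ of
bounded variation, the Poincar\'{e} inequality bounds the $L^{1}(V)$ distance from $u$ to
its mean by a constant times the total variation of $\nabla u$ on $V$ (Ambrosio et al.,
2000, Theorem 3.44). At the cost of a larger constant, the mean may be taken over $B$.
Applying this to the partial derivatives of $F_{n}$, and then to $F_{n}$, shows that
$F_{n}$ is bounded in $L^{1}(V)$.

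Convex functions bounded in $L^{1}(V)$ are uniformly bounded and uniformly Lipschitz on
compact subsets of $V$ (Evans and Gariepy, 1992, Section 6.3). Hence every subsequence of
$F_{n}$ has a further subsequence converging locally uniformly on $\Omega$, with gradients
converging almost everywhere and locally boundedly. Any limit is convex, has Hessian $S$,
and satisfies the same normalization on $B$. These properties determine it uniquely.
\end{proof}

\emph{Necessity.} Since $\Omega_{n}$, $S_{n}$ and $K_{n}$ are translation invariant, we
may assume that $Y_{n}\wto Y$. Let $L$, $\Omega$ and $S$ belong to $Y$. By Lemma
\ref{conjugate}, each compact subset of $\Omega$ eventually lies in $\Omega_{n}$, and
$S_{n}\to S$ in the sense of distributions. In particular the traces are locally bounded
measures, so the convergence is vague, and (S) holds. For $\mu\in\R_{+}^{d}$ near $0$,
(\ref{sandwich}) gives $\limsup K_{n}(\mu)\leq L(2\mu)-2L(\mu)$, and (L) follows from
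Lemma \ref{origin}. Given $\mu\in\R_{+}^{d}\setminus\overline{\Omega}$, choose $s>1$ with
$\mu/s\in\Omega$. Then (\ref{sandwich}) gives
\[
K_{n}(\mu)\geq\frac{L_{n}(\mu)-sL_{n}(\mu/s)}{s-1}\to\infty ,
\]
which is (R). If $L$ is differentiable at $\mu\in\Omega$, then any
$y_{n}\in\partial L_{n}(\mu)$ converge to $\nabla L(\mu)$ (Rockafellar, 1970, Theorem
24.5). This proves the last assertion of the theorem.

\emph{Sufficiency.} Assume (S), (L) and (R), and write the affine functions of Lemma
\ref{hessian} as $A_{n}(\mu)=\theta_{n}\cdot\mu+k_{n}$. Replacing $Y_{n}$ by
$Y_{n}-\theta_{n}$, we may assume that
\begin{equation}
L_{n}-k_{n}\to F\quad\text{locally uniformly on }\Omega .  \label{LnF}
\end{equation}

We first prove that $k_{n}$ is bounded and $Y_{n}$ is tight. Given $\varepsilon>0$, use
(L) to choose $\mu\in\Omega$ with $K_{n}(\mu)<\varepsilon$ for large $n$, and let
$y_{n}\in\partial L_{n}(\mu)$. The $y_{n}$ are bounded by (\ref{LnF}), and
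\[
0\leq H_{n}(y_{n})=\mu\cdot y_{n}-L_{n}(\mu)\leq K_{n}(\mu)<\varepsilon .
\]
Thus $L_{n}(\mu)$ is bounded, and so is $k_{n}$. Choose $z\in\R^{d}$ with $z\leq y_{n}$
for all large $n$. Then $H_{n}(z)<\varepsilon$, so $P(Y_{n}\geq z)\geq1-\varepsilon$.
Since $H_{n}(y)\geq\mu\cdot y-L_{n}(\mu)$, we obtain for $t>0$
\[
P(Y_{n,i}\geq z_{i}+t)\leq\varepsilon+G_{n}(z+te_{i})
\leq\varepsilon+\exp\{L_{n}(\mu)-\mu\cdot z-\mu_{i}t\}.
\]
As $\mu_{i}>0$, tightness follows.

Now consider any subsequence along which $Y_{n}\wto Y'$ and $k_{n}\to k$. By Lemma
\ref{conjugate} the vector $Y'$ is IFR; let $L'$ and $\Omega'$ belong to it. At each point
of $\Omega$ the sequence $L_{n}$ is bounded, so the same lemma gives
$\Omega\subseteq\overline{\Omega'}$. If $\mu\in\Omega'$, choose $s>1$ with
$s\mu\in\Omega'$. By (\ref{sandwich}), $K_{n}(\mu)$ is bounded along the subsequence, so
(R) gives $\mu\in\overline{\Omega}$. Two open convex sets with the same closure coincide,
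and therefore $\Omega'=\Omega$. By (\ref{LnF}), $L'=F+k$ on $\Omega$, so $Y'$ has slope
measure $S$. Lemma \ref{origin} forces $k=-\lim_{t\downarrow0}F(t\one)$. Thus $L'$, and
with it the distribution of $Y'$, is the same for all such subsequences, and the whole
sequence converges. \hfill\rule{1ex}{1ex}

\section*{References}

\begin{itemize}
\item Ambrosio, L., Fusco, N. and Pallara, D., Functions of Bounded Variation and Free
Discontinuity Problems, Oxford University Press, Oxford, 2000.

\item Barlow, R.E. and Proschan, F., Statistical Theory of Reliability and Life Testing,
Holt, Rinehart and Winston, New York, 1975.

\item Bonnet, G. and Rubinstein, Y.A., Quantitative stability and numerical resolution of
the moment measure problem, arXiv:2604.09914, (2026).

\item Cordero-Erausquin, D. and Klartag, B., Moment measures, J. Funct. Anal.
\textbf{268}, 3834--3866, (2015).

\item de Haan, L., On Regular Variation and Its Application to the Weak Convergence of
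Sample Extremes, Mathematisch Centrum, Amsterdam, 1970.

\item de Haan, L. and Ferreira, A., Extreme Value Theory: An Introduction, Springer, New
York, 2006.

\item de Haan, L. and Resnick, S.I., Local limit theorems for sample extremes, Ann.
Probab. \textbf{10}, 396--413, (1982).

\item Evans, L.C. and Gariepy, R.F., Measure Theory and Fine Properties of Functions, CRC
Press, Boca Raton, 1992.

\item Gnedenko, B.V., Sur la distribution limite du terme maximum d'une s\'{e}rie
al\'{e}atoire, Ann. Math. \textbf{44}, 423--453, (1943).

\item J\o rgensen, B., Construction of multivariate dispersion models, Braz. J. Probab.
Stat. \textbf{27}, 285--309, (2013).

\item J\o rgensen, B., Goegebeur, Y. and Mart\'{\i}nez, J.R., Dispersion models for
extremes, arXiv:0712.4323, (2007). Theorem numbers refer to this version.

\item J\o rgensen, B. and Kokonendji, C.C., Discrete dispersion models and their Tweedie
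asymptotics, AStA Adv. Stat. Anal. \textbf{100}, 43--78, (2016).

\item Li, H., Toward a hazard rate framework for regular and rapid variation,
arXiv:2504.11655, (2025).

\item Mora, M., Convergence of the variance functions of natural exponential families,
Ann. Fac. Sci. Univ. Toulouse (5) \textbf{11}, 105--120, (1990).

\item Morris, C.N., Natural exponential families with quadratic variance functions, Ann.
Statist. \textbf{10}, 65--80, (1982).

\item Nair, N.U. and Sankaran, P.G., Quantile-based reliability analysis, Comm. Statist.
Theory Methods \textbf{38}, 222--232, (2009).

\item Pr\'{e}kopa, A., On logarithmic concave measures and functions, Acta Sci. Math.
(Szeged) \textbf{34}, 335--343, (1973).

\item Rockafellar, R.T., Convex Analysis, Princeton University Press, Princeton, 1970.

\item Rockafellar, R.T. and Wets, R.J.-B., Variational Analysis, Springer, Berlin, 1998.

\item Sweeting, T.J., On domains of uniform local attraction in extreme value theory, Ann.
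Probab. \textbf{13}, 196--205, (1985).

\item Wijsman, R.A., Convergence of sequences of convex sets, cones and functions II,
Trans. Amer. Math. Soc. \textbf{123}, 32--45, (1966).
\end{itemize}

\end{document}
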